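\documentclass{amsart}

\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\depth}{\operatorname{depth}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{\mathsf{R}Hom}}
\newcommand{\hh}{\operatorname{H}}
\newcommand{\flatdim}{\operatorname{flat\,dim}}
\newcommand{\injdim}{\operatorname{inj\,dim}}
\newcommand{\projdim}{\operatorname{proj\,dim}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\susp}{\mathsf{\Sigma}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
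\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Rigidity of Ext and Tor via Koszul complexes]{Rigidity of Ext
  and Tor with residue field coefficients via Koszul complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Rigidity, Koszul complex, residue field, homological
  dimension.}

\subjclass[2020]{13D07; 13D05}

\begin{abstract}
  Let $R$ be a commutative noetherian ring and $k(\fp)$ its residue
  field at a prime $\fp$. By a theorem of Christensen, Iyengar, and
  Marley, if $\Tor^R_n(k(\fp),M)$ vanishes for an $R$-module $M$ in one
  degree $n\ge\dim R_\fp$, then it vanishes in every higher degree. A
  short proof is given, which covers the version for unbounded
  complexes and the companion results for Ext. It uses a Koszul complex
  on a system of parameters and induction on length, and needs no
  minimal resolutions, local (co)homology, or Matlis duality.
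\end{abstract}

\maketitle

\section{Introduction}

A finitely generated module $M$ over a commutative noetherian local ring
$(R,\fm,k)$ has a minimal free resolution, so a zero in the sequence
$\Tor^R_0(k,M)$, $\Tor^R_1(k,M),\dots$ is followed only by zeros. This
property, \emph{rigidity}, can fail when $M$ is not finitely generated.
For instance, if $R$ is a discrete valuation ring with fraction field
$Q$, then $\Tor^R_0(k,Q/R)=0$ and $\Tor^R_1(k,Q/R)\cong k$. Christensen,
Iyengar, and Marley \cite[Theorem~1.1]{CIM} discovered that such
failures are confined to degrees below the Krull dimension. In the
statements that follow, $R$ is any commutative noetherian ring, $\fp$ is
a prime ideal, and $k(\fp):=R_\fp/\fp R_\fp$.

\begin{theorem}
  \label{thm:1}
  For every $R$-module $M$ and integer $n\ge\dim R_\fp$, vanishing of
  $\Tor^R_n(k(\fp),M)$ implies vanishing of $\Tor^R_i(k(\fp),M)$ for all
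  $i\ge n$.
\end{theorem}

The full form of their result, \cite[Theorem~4.1]{CIM}, applies to
complexes and identifies the last nonvanishing degree. The purpose of
this note is to give a simpler proof of it; see Theorem~\ref{thm:fdim}.

The argument in \cite{CIM} passes to the Matlis dual of $M$ and to the
torsion subcomplex of its minimal semi-injective resolution. It relies
on the structure of injective modules and on the vanishing of local
cohomology above the dimension. Locating the last nonvanishing degree
takes a second minimal resolution, results on the width of unbounded
complexes, and a version of Bass' formula. Christensen, Ferraro, and
Thompson \cite[Section~2]{CFT} later approached rigidity of Tor through
derived completion and minimal semi-flat-cotorsion replacements.

Here no special resolution of $M$ is chosen; the one construction takes
place on the side of $k$. For $R$ local of dimension $d$, we find an
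$\fm$-primary ideal $\fq$ such that the surjection $R/\fq\to k$ factors,
in the derived category, through a Koszul complex on $d$ elements. The
surjection then induces zero on Tor in degrees above $d$, so for every
module $M$ there are embeddings
\[
  \Tor^R_{n+1}(k,M)\hookrightarrow\Tor^R_n(\fm/\fq,M)
  \quad\text{for } n\ge d\,.
\]
As $\fm/\fq$ has finite length, Theorem~\ref{thm:1} follows.
Factorizations of this kind are known, see Remark~\ref{rmk:credit}. The
contribution of this note is to observe that they imply rigidity, and
that the one required can be read off a single diagram of two-term
complexes. The whole proof of Theorem~\ref{thm:1} consists of
Lemma~\ref{lem:factor}, Proposition~\ref{prp:rigid}(1), and
localization.

Since the factorization does not involve $M$, it serves equally well for
Ext. The next result, \cite[Theorem~1.2]{CIM}, is
Proposition~\ref{prp:rigid}(2) for the $R_\fp$-module $M_\fp$.

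\begin{theorem}
  \label{thm:2}
  For every $R$-module $M$ and integer $n\ge\dim R_\fp$, vanishing of
  $\Ext_{R_\fp}^n(k(\fp),M_\fp)$ implies vanishing of
  $\Ext_{R_\fp}^i(k(\fp),M_\fp)$ for all $i\ge n$.
\end{theorem}

For Ext over $R$ itself, rigidity is established in
\cite[Theorem~1.3]{CIM} in degrees $n\ge 2\dim R$. The factor $2$ was
removed in \cite{CFT} by means of flat--cotorsion theory. Our method
yields this sharper statement too; see Remark~\ref{rmk:injdim}.

\begin{theorem}
  \label{thm:3}
  For every $R$-module $M$ and integer $n\ge\dim R$, vanishing of
  $\Ext_{R}^n(k(\fp),M)$ implies vanishing of $\Ext_{R}^i(k(\fp),M)$ for
  all $i\ge n$.
\end{theorem}

\begin{center}
  $\ast\ \ \ast\ \ \ast$
\end{center}

\noindent
All rings are commutative and noetherian. The factorization is
constructed in Section~\ref{sec:koszul}. Section~\ref{sec:local} treats
rigidity and the last nonvanishing degree over a local ring, and
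Section~\ref{sec:flatdim} combines them into the main theorem.
Section~\ref{sec:injdim} is needed only for Theorem~\ref{thm:3}.

\section{Koszul complexes}
\label{sec:koszul}

Complexes are not assumed to be bounded. We write
$\hh^i(M)=\hh_{-i}(M)$. The supremum and infimum of a graded module
refer to the degrees of its nonzero components, in the grading
displayed; for example, $\sup\hh_*(M)=\sup\{i\mid\hh_i(M)\ne0\}$. As
usual, $\sup\varnothing=-\infty$ and $\inf\varnothing=\infty$. For an
$R$-complex $M$, the functors $\Tor^R_*(-,M)$ and $\Ext_R^*(-,M)$ are
defined on the derived category $\D(R)$ and take exact triangles to long
exact sequences.

For $x\in R$, let $K(x)$ be the complex $R\xrightarrow{x}R$ in degrees
$1$ and $0$. The Koszul complex $K=K(x_1,\dots,x_d)$ is
$K(x_1)\otimes_R\cdots\otimes_RK(x_d)$; for $d=0$ it is $R$. It consists
of finitely generated free modules in degrees $0,\dots,d$. Hence the
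functors $K\otimes_R-$ and $\Hom_R(K,-)$ are defined on $\D(R)$, they
compute Tor and Ext, and one has
\begin{equation}
  \label{eq:koszul}
  \begin{aligned}
    \Tor^R_i(K,M)&=0\quad\text{for } i>d+\sup\hh_*(M)\,,\\
    \Ext_R^i(K,M)&=0\quad\text{for } i>d+\sup\hh^*(M)\,.
  \end{aligned}
\end{equation}
Multiplication by each $x_j$ is null-homotopic on $K$, so
$(x_1,\dots,x_d)$ annihilates $\Tor^R_*(K,M)$ and $\Ext_R^*(K,M)$.

\begin{lemma}
  \label{lem:factor}
  Every local ring $(R,\fm,k)$ has a system of parameters
  $x_1,\dots,x_d$ such that the canonical surjection
  $R/(x_1^2,\dots,x_d^2)\to k$ factors in $\D(R)$ through
  $K(x_1,\dots,x_d)$.
\end{lemma}

\begin{proof}
  Start with any system of parameters. We replace its elements by
  powers, one at a time, so that for each $j$ the surjection
  $\pi_j\colon R/(x_1^2,\dots,x_j^2)\to k$ factors through
  $K(x_1,\dots,x_j)$. For $j=0$ there is nothing to do.

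  Let $j\ge1$, suppose that $x_1,\dots,x_{j-1}$ have been adjusted, and
  set $S:=R/(x_1^2,\dots,x_{j-1}^2)$. As $S$ is noetherian, we may
  replace $x_j$ by a power $x$ that satisfies $(0:_Sx)=(0:_Sx^2)$.
  Multiplication by $x$ is then injective on $xS$. View the columns of
  the following commutative diagram as complexes in degrees $1$ and $0$.
  \[
    \xymatrix@C=2.8pc{
      0 \ar[d] & xS \ar[l] \ar[r]^-{\subseteq} \ar[d]^-{x}
      & S \ar[r]^-{\pi_{j-1}} \ar[d]^-{x}
      & k \ar[r] \ar[d]^-{0} & 0 \ar[d] \\
      S/x^2S & S \ar[l] \ar@{=}[r] & S \ar[r]^-{\pi_{j-1}}
      & k \ar@{=}[r] & k }
  \]
  The leftmost morphism is a quasi-isomorphism by the choice of $x$, so
  the diagram is a factorization of $\pi_j\colon S/x^2S\to k$ in
  $\D(R)$. The morphism from the third column to the fourth is
  $\pi_{j-1}\otimes_RK(x)$. By induction it factors through
  $K(x_1,\dots,x_{j-1})\otimes_RK(x)$, and hence so does $\pi_j$.
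\end{proof}

\begin{remark}
  \label{rmk:credit}
  The lemma is a weak form of the fact, going back to Grothendieck
  \cite[\S2]{Gro}, that the Koszul complexes on the powers of a sequence
  approximate the quotients by those powers. Ganapathy and Sane
  \cite{GS} use the Artin--Rees lemma to prove a stronger factorization,
  for any finite sequence, and in their introduction they obtain the
  case of one element from the stabilization of annihilators. Choosing
  the exponents one after another, as above, makes that easy case
  sufficient.
\end{remark}

\section{Local rings}
\label{sec:local}

Throughout this section $(R,\fm,k)$ is local of dimension $d$. Fix
parameters as in Lemma~\ref{lem:factor}, set $K:=K(x_1,\dots,x_d)$ and
$\fq:=(x_1^2,\dots,x_d^2)$, and consider the exact sequence of modules
of finite length
\begin{equation}
  \label{eq:ses}
  0\lra\fm/\fq\lra R/\fq\lra k\lra0\,.
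\end{equation}

\begin{proposition}
  \label{prp:rigid}
  Let $M$ be an $R$-complex and $n$ an integer.
  \begin{enumerate}
  \item If $n\ge d+\sup\hh_*(M)$ and $\Tor^R_n(k,M)=0$, then
    $\Tor^R_i(k,M)=0$ for all $i\ge n$.
  \item If $n\ge d+\sup\hh^*(M)$ and $\Ext_R^n(k,M)=0$, then
    $\Ext_R^i(k,M)=0$ for all $i\ge n$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  By induction it is enough to treat $i=n+1$.

  (1) From \eqref{eq:ses} one gets an exact sequence
  \[
    \Tor^R_{n+1}(R/\fq,M)\lra\Tor^R_{n+1}(k,M)\lra\Tor^R_n(\fm/\fq,M)\,.
  \]
  By Lemma~\ref{lem:factor} the first map factors through
  $\Tor^R_{n+1}(K,M)$, which is zero by \eqref{eq:koszul}. Thus the
  second map is injective. Its target is zero, because the half-exact
  functor $\Tor^R_n(-,M)$ vanishes on $k$ and hence on all modules of
  finite length.

  (2) Likewise, in the exact sequence
  \[
    \Ext_R^n(\fm/\fq,M)\lra\Ext_R^{n+1}(k,M)\lra\Ext_R^{n+1}(R/\fq,M)
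  \]
  the second map factors through $\Ext_R^{n+1}(K,M)=0$, and the first
  module is zero since $\fm/\fq$ has finite length.
\end{proof}

That settles rigidity. To find the last nonvanishing degree we compute
depth by Koszul homology, as Iyengar \cite{Iye} does to prove the
Auslander--Buchsbaum formula for complexes. Part (2) of the next lemma
is a variant of results of Foxby and Iyengar \cite[2.1 and 2.2]{FI}.
Recall that $\depth_RM:=\inf\Ext_R^*(k,M)$.

\begin{lemma}
  \label{lem:length}
  Let $M$ and $X$ be $R$-complexes with $\bigoplus_i\hh_i(X)$ of finite
  length.
  \begin{enumerate}
  \item If $s:=\sup\Tor^R_*(k,M)<\infty$, then
    $\sup\Tor^R_*(X,M)=s+\sup\hh_*(X)$.
  \item If $t:=\depth_RM>-\infty$, then
    $\inf\Ext_R^*(X,M)=t+\inf\hh_*(X)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Induct on the length of $\bigoplus_i\hh_i(X)$; length zero is trivial.

  (1) Set $h:=\sup\hh_*(X)$. An embedding $k\to\hh_h(X)$ and the
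  truncation morphism $\susp^h\hh_h(X)\to X$ give an exact triangle
  $\susp^hk\to X\to Y\to{}$ in which $\hh_*(Y)$ is a proper quotient of
  $\hh_*(X)$. By induction $\Tor^R_i(Y,M)=0$ for $i>s+h$. The map
  $\Tor^R_{i-h}(k,M)\to\Tor^R_i(X,M)$ is therefore bijective for $i>s+h$
  and, when $s$ is finite, injective for $i=s+h$.

  (2) Set $h:=\inf\hh_*(X)$. A surjection $\hh_h(X)\to k$ and the
  truncation morphism $X\to\susp^h\hh_h(X)$ give an exact triangle
  $Y\to X\to\susp^hk\to{}$ in which $\hh_*(Y)$ is a proper submodule of
  $\hh_*(X)$. By induction $\Ext_R^i(Y,M)=0$ for $i<t+h$. The map
  $\Ext_R^{i-h}(k,M)\to\Ext_R^i(X,M)$ is therefore bijective for $i<t+h$
  and, when $t$ is finite, injective for $i=t+h$.
\end{proof}

\begin{proposition}
  \label{prp:depth}
  If $M$ is an $R$-complex such that $\hh_i(M)$ and $\Tor^R_i(k,M)$
  vanish for $i\gg0$, then
  \[
    \sup\Tor^R_*(k,M)=\depth R-\depth_RM\,.
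  \]
\end{proposition}

\begin{proof}
  The complexes $K$ and $K^*:=\Hom_R(K,R)$ have homology of finite
  length, and $\inf\hh_*(K)=0$. Also,
  $\depth_RM\ge-\sup\hh_*(M)>-\infty$. Lemma~\ref{lem:length}(2) and the
  isomorphism $K^*\otimes_RM\cong\Hom_R(K,M)$ give
  \[
    \sup\Tor^R_*(K^*,M)=-\inf\Ext_R^*(K,M)=-\depth_RM\,.
  \]
  For $M=R$ this reads $\sup\hh_*(K^*)=-\depth R$. By
  Lemma~\ref{lem:length}(1), the left-hand side of the display thus
  equals $\sup\Tor^R_*(k,M)-\depth R$.
\end{proof}

The two remarks below relate the proof of Proposition~\ref{prp:rigid} to
other work; they are not used later.

\begin{remark}
  The injectivity of $\Tor^R_{n+1}(k,M)\to\Tor^R_n(\fm/\fq,M)$ does not
  depend on the vanishing of $\Tor^R_n(k,M)$. Hence the Betti numbers of
  any finitely generated $R$-module $M$ satisfy
  \[
    \beta_{n+1}(M)\le\operatorname{length}(\fm/\fq)\cdot\beta_n(M)
    \quad\text{for } n\ge\dim R\,.
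  \]
  A bound of this type is due to Ramras \cite{Ram} for Cohen--Macaulay
  rings. Over those, $K$ resolves $R/(x_1,\dots,x_d)$ and
  Lemma~\ref{lem:factor} is trivial. For arbitrary local rings, Kimura
  \cite[Theorem~2.2]{Kim} recently obtained such a bound in degrees
  $n>\depth R+\operatorname{edim}R$, by a different argument. For
  finitely generated modules, the vanishing of the maps
  $\Tor^R_i(R/\fm^r,M)\to\Tor^R_i(k,M)$ for $i>d$ and a fixed large $r$
  is a special case of the uniform Artin--Rees theorem of Aberbach,
  Hosry, and Striuli \cite{AHS}.
\end{remark}

\begin{remark}
  Lemma~\ref{lem:factor} plays the part that vanishing of local
  cohomology plays in \cite{CIM}. Indeed, if $\Ext_R^n(k,M)=0$, then
  $\Ext_R^n(\fm/\fm^r,M)=0$ for all $r\ge1$, so $\Ext_R^{n+1}(k,M)$
  embeds in
  $\varinjlim_r\Ext_R^{n+1}(R/\fm^r,M)\cong\hh^{n+1}_\fm(M)$. This
  recovers the rigidity assertion of \cite[Proposition~3.2]{CIM}, where
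  the hypothesis is $n\ge\sup\hh^*_\fm(M)$.
\end{remark}

\section{Flat dimension}
\label{sec:flatdim}

Now $R$ is any commutative noetherian ring. The link between residue
fields and flat dimension is a criterion of Avramov and Foxby
\cite[Proposition~5.3.F]{AF}: an $R$-complex $M$ has $\flatdim_RM<n$
precisely when $\Tor^R_i(k(\fp),M)=0$ for all primes $\fp$ and
\emph{all} $i\ge n$. As in \cite{CIM}, it enters only in the last
assertion of the theorem below. This theorem is
\cite[Theorem~4.1]{CIM}, and it contains Theorem~\ref{thm:1}.

\begin{theorem}
  \label{thm:fdim}
  Let $M$ be an $R$-complex and $n$ an integer.
  \begin{enumerate}
  \item If $\fp$ is a prime with $n\ge\dim R_\fp+\sup\hh_*(M)$ and
    $\Tor^R_n(k(\fp),M)=0$, then
    \[
      \sup\Tor^R_*(k(\fp),M)=\depth R_\fp-\depth_{R_\fp}M_\fp<n\,.
    \]
  \item If $n\ge\dim R+\sup\hh_*(M)$ and $\Tor^R_n(k(\fp),M)=0$ for all
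    primes $\fp$, then $\flatdim_RM<n$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  (1) Flatness of $R_\fp$ gives
  $\Tor^R_*(k(\fp),M)\cong\Tor^{R_\fp}_*(k(\fp),M_\fp)$ and
  \[
    \sup\hh_*(M_\fp)\le\sup\hh_*(M)\le n-\dim R_\fp\,.
  \]
  Proposition~\ref{prp:rigid}(1), applied to the $R_\fp$-complex
  $M_\fp$, shows that these Tor modules vanish in degrees $i\ge n$.
  Proposition~\ref{prp:depth} then gives the equality.

  (2) Part (1) applies at every prime, so the criterion quoted above is
  met.
\end{proof}

The bound on $n$ cannot be lowered in general; see
\cite[Example~4.2]{CIM}.

\section{Injective dimension}
\label{sec:injdim}

To run the same argument for $\Ext_R^*(k(\fp),M)$, one needs a bound on
the projective dimension over $R$ of a Koszul complex over $R_\fp$.

\begin{lemma}
  \label{lem:pd}
  Let $\fp$ be a prime with $e:=\projdim_{R/\fp}k(\fp)$ finite. Let
  $x_1,\dots,x_d$ be elements of $R$ that form a system of parameters in
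  $R_\fp$, and let $K$ be their Koszul complex over $R$. In $\D(R)$, the
  complex $K_\fp$ is isomorphic to a complex of projective modules in
  degrees $0,\dots,d+e$.
\end{lemma}

\begin{proof}
  Let $H$ be an $R$-module annihilated by $(x_1,\dots,x_d)$. Choose
  $u\notin\fp$ and $r\ge1$ with $u\fp^r\subseteq(x_1,\dots,x_d)$. As $u$
  annihilates $\fp^rH$ and is invertible in $R_\fp$, one has
  $\Ext_R^*(R_\fp,\fp^rH)=0$. For each $L=\fp^jH/\fp^{j+1}H$, flatness
  of $R_\fp$ gives $\Ext_R^*(R_\fp,L)\cong\Ext_{R/\fp}^*(k(\fp),L)$. It
  follows that $\Ext_R^i(R_\fp,H)=0$ for $i>e$.

  For any $R$-module $N$, this applies to the cohomology modules of
  $\Hom_R(K,N)$, which lie in cohomological degrees $0,\dots,d$. The
  adjunction isomorphism
  \[
    \RHom_R(K_\fp,N)\simeq\RHom_R(R_\fp,\Hom_R(K,N))
  \]
  thus shows that $\Ext_R^i(K_\fp,N)=0$ for $i>m:=d+e$.

  Let $P$ be a projective resolution of $K_\fp$ in nonnegative degrees,
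  and let $C$ be the cokernel of $P_{m+1}\to P_m$. Since $\hh_i(P)=0$
  for $i>m$, one has $\Ext^1_R(C,N)\cong\Ext_R^{m+1}(K_\fp,N)=0$ for all
  $N$. So $C$ is projective, and
  $0\to C\to P_{m-1}\to\cdots\to P_0\to0$ is the required complex.
\end{proof}

\begin{theorem}
  \label{thm:ext}
  Let $\fp$ be a prime with $\projdim_{R/\fp}k(\fp)$ finite, and let $M$
  be an $R$-complex. If $\Ext_R^n(k(\fp),M)=0$ for an integer
  \[
    n\ge\dim R_\fp+\projdim_{R/\fp}k(\fp)+\sup\hh^*(M)\,,
  \]
  then $\Ext_R^i(k(\fp),M)=0$ for all $i\ge n$.
\end{theorem}

\begin{proof}
  Choose parameters for $R_\fp$ as in Lemma~\ref{lem:factor}, and let
  $\fq\subset R_\fp$ be the ideal generated by their squares. After
  multiplication by units we may assume that they come from elements of
  $R$; let $K$ be the Koszul complex on those. In the exact sequence
  \[
    \Ext_R^n(\fp R_\fp/\fq,M)\lra\Ext_R^{n+1}(k(\fp),M)\lra
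    \Ext_R^{n+1}(R_\fp/\fq,M)
  \]
  the second map factors through $\Ext_R^{n+1}(K_\fp,M)$, which is zero
  by Lemma~\ref{lem:pd}. The first module is zero, as $\fp R_\fp/\fq$
  has a finite filtration with factors $k(\fp)$. Hence
  $\Ext_R^{n+1}(k(\fp),M)=0$, and induction completes the proof.
\end{proof}

\begin{remark}
  \label{rmk:injdim}
  A flat module over a noetherian ring of finite Krull dimension has
  projective dimension at most that dimension, by Jensen
  \cite[Proposition~6]{Jen} and Raynaud and Gruson
  \cite[II.3.2.6]{RG}. For $R$ of finite dimension one therefore has
  \[
    \dim R_\fp+\projdim_{R/\fp}k(\fp)\le\dim R_\fp+\dim R/\fp\le\dim R\,,
  \]
  so Theorem~\ref{thm:ext} contains Theorem~\ref{thm:3}.

  Christensen and Iyengar \cite[Theorem~1.1]{CI} show that an
  $R$-complex $M$ has $\injdim_RM<n$ when $\Ext_R^i(k(\fp),M)=0$ for all
  primes $\fp$ and all $i\ge n$. If $n\ge\dim R+\sup\hh^*(M)$, it now
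  suffices to check the degree $i=n$. This recovers
  \cite[Theorem~3.1]{CFT}, which sharpens \cite[Theorem~5.7]{CIM}.
\end{remark}

\end{document}
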